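# A short proof of the absence of roughening for the Ising model in dimensions $d\ge4$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jiang and Lang recently proved that, for $d\ge4$ and every $\beta>\beta_c(d)$, Dobrushin boundary conditions produce Gibbs states of the Ising model that are not translation invariant. We give a shorter proof. It consists of three estimates on one finite ferromagnetic system, a slab in a weak linear field. It yields an explicit inequality and does not use Bodineau's classification of translation-invariant Gibbs states.

## 1. Introduction

Put $D=d-1$. We shift heights by $\frac12$, so that sites are $u=(x,z)\in\mathbb Z^D\times(\mathbb Z+\frac12)$ and the origin becomes $o=(0,\frac12)$. The mirror image of $u$ is $\bar u=(x,-z)$.

The Ising model with external field $f$ has weights $\exp(\beta\sum_{uv}\sigma_u\sigma_v+\sum_uf_u\sigma_u)$, where $\sigma_u=\pm1$ and each nearest-neighbour edge $uv$ is counted once. The field is zero unless specified, and $\beta_c(d)$ is the threshold for spontaneous magnetization. Let
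$$\Lambda_n=\{(x,z):\|x\|_\infty\le n,\ |z|<n\}.$$
Write $\langle\cdot\rangle^{\rm f}_{\Lambda_n}$ for the free boundary condition. Write $\langle\cdot\rangle^{\rm Dob}_{\Lambda_n}$ for the Dobrushin boundary condition, $\sigma_{x,z}=\operatorname{sign}(z)$ outside $\Lambda_n$. Set
$$m_n=\langle\sigma_o\rangle^{\rm Dob}_{\Lambda_n}.$$

**Theorem 1** (Jiang–Lang [JL]). *Let $d\ge4$ and $\beta>\beta_c(d)$. Then $\inf_{n\ge1}m_n>0$. In particular, every subsequential local limit of $\langle\cdot\rangle^{\rm Dob}_{\Lambda_n}$ is a Gibbs state that is not translation invariant.*

### Previous work

For $d\ge3$, the conclusion was proved by Dobrushin [D] for large $\beta$ and by van Beijeren [vB] for $\beta>\beta_c(d-1)$. To my knowledge, [JL] contains the only earlier proof for all $\beta>\beta_c(d)$.

That proof starts from antiperiodic slabs, with symmetry-breaking fields chosen at differentiability points of a multivariate free energy. Three successive subsequential limits give an auxiliary Gibbs state. A Harnack-type inequality and a fourth limit, of averaged translates, then lead to a contradiction with Bodineau's theorem [B].

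### What is new

We deduce Theorem 1 from a finite-volume inequality valid at every temperature. Let $\lambda(p)=2\sum_{i=1}^D(1-\cos p_i)$ and
$$G=\sup_{L\ge4\text{ even}}\ L^{-D}\sum_{p\ne0}\frac1{\lambda(p)},\qquad p\in\tfrac{2\pi}L\mathbb Z^D\cap(-\pi,\pi]^D .$$
Since $\lambda(p)\ge4|p|^2/\pi^2$, we have $G<\infty$ when $D\ge3$. This is our only use of $d\ge4$.

**Theorem 2.** *Let $d\ge4$ and $\beta>0$. Let $n\ge1$ and $r\ge k\ge1$ be integers, and put $X=\sum_{|z|<k}\sigma_{0,z}$. Then*
$$\Big(1-r^2(2r+1)^{D}\,m_n\Big)\,\langle X^2\rangle^{\rm f}_{\Lambda_r}\ \le\ \frac{2kG}{\beta}+13. \tag{1}$$

From [JL] we keep the idea of applying the infrared bound to columns of spins, and of playing its linear bound against the quadratic growth forced by long-range order. Like [JL], we use van Beijeren's folding. Two steps are different.

* We pin the interface with a linear field. Adding a small constant to this field is dominated by a translation, which bounds the zero Fourier mode in a few lines. This replaces the antiperiodic slab, its free energy and the auxiliary Gibbs states.
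* We condition on one cluster in the folded model, outside which the system is a zero-field ferromagnet. Griffiths' inequality and classical long-range order then replace Bodineau's theorem.

No result of [JL] is used.

## 2. Classical inputs, and the proof of Theorem 1

Theorem 2 uses three textbook facts; see [FV, Chapter 3 and §10.5].

**FKG monotonicity.** In a finite Ising ferromagnet, the mean of an increasing function is nondecreasing in each external field. Fields $\pm\infty$, which freeze spins, are allowed.

**Griffiths' inequality.** In a finite zero-field Ising ferromagnet, $\langle\sigma_u\sigma_v\rangle$ is nondecreasing in each coupling.

**Infrared bound** [FSS]. Let $\mathbb T=(\mathbb Z/L\mathbb Z)^D$ with $L\ge4$ even. Let $\rho$ be a finitely supported measure on $\mathbb R^\ell$, not necessarily symmetric. Under the probability measure proportional to $\exp(\beta\sum_{xy}S_x\cdot S_y)\prod_{x\in\mathbb T}\rho(dS_x)$, for every $a\in\mathbb R^\ell$ and every nonzero Fourier mode $p$,
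$$L^{-D}\,\Big\langle\Big|\sum_{x\in\mathbb T}e^{ip\cdot x}\,a\cdot S_x\Big|^2\Big\rangle\le\frac{|a|^2}{\beta\lambda(p)} .$$

The hypothesis $\beta>\beta_c$ enters only through a fourth fact, which holds in every dimension $d\ge2$. Its short classical proof is recalled in the appendix.

**Long-range order** [L2]. If $\beta>\beta_c(d)$, there is $q>0$ such that $\lim_{r\to\infty}\langle\sigma_u\sigma_v\rangle^{\rm f}_{\Lambda_r}\ge q$ for all $u,v$.

*Proof of Theorem 1 from Theorem 2.* Since $X$ is a sum of $2k$ spins, $\lim_{r}\langle X^2\rangle^{\rm f}_{\Lambda_r}\ge4k^2q$. So we can choose $k$, and then $r\ge k$, depending only on $d$ and $\beta$, such that $\langle X^2\rangle^{\rm f}_{\Lambda_r}\ge2(2kG/\beta+13)$. Then (1) gives
$$m_n\ge\frac1{2r^2(2r+1)^{d-1}}\qquad\text{for all }n\ge1 .$$
Reflection followed by spin flip shows that $\langle\sigma_{\bar o}\rangle^{\rm Dob}_{\Lambda_n}=-m_n$. Any subsequential local limit is a Gibbs state, and it gives $\sigma_o$ a positive mean and $\sigma_{\bar o}$ a negative mean. ∎

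## 3. Proof of Theorem 2

Fix $n,k,r$. Put $N=n+r$, take an even $L>2N+1$, and set
$$\mathbb T=(\mathbb Z/L\mathbb Z)^D,\qquad\varepsilon=L^{-D}.$$
From now on, $\langle\cdot\rangle$ denotes the Ising model on $\mathbb T\times(\mathbb Z+\frac12)$ with the height-dependent field
$$h(z)=\begin{cases}+\infty,&z>N,\\ \varepsilon z,&|z|<N,\\ -\infty,&z<-N.\end{cases}$$
This is a finite slab with plus spins above it and minus spins below it. It contains $\Lambda_n$ and $\Lambda_r$ as subgraphs.

The measure is invariant under horizontal translations and under the map $(\sigma_u)\mapsto(-\sigma_{\bar u})$. Hence the profile $g(z)=\langle\sigma_{x,z}\rangle$ does not depend on $x$ and is odd in $z$.

Let $m_n(\varepsilon)$ be the mean of $\sigma_o$ in $\Lambda_n$ with Dobrushin boundary condition and field $\varepsilon z$. We prove three estimates:
$$\langle X^2\rangle\le \frac{2kG}\beta+13, \tag{A}$$
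$$\langle X^2\rangle\ge\Big(1-(2r+1)^D\sum_{0<z<r}g(z)\Big)\langle X^2\rangle^{\rm f}_{\Lambda_r}, \tag{B}$$
$$g(z)\le2z\,m_n(\varepsilon)\qquad\text{for }0<z<r. \tag{C}$$
Since $\sum_{0<z<r}2z=1+3+\dots+(2r-1)=r^2$, they combine to give (1) with $m_n(\varepsilon)$ in place of $m_n$. As $L\to\infty$ we have $m_n(\varepsilon)\to m_n$, because $\Lambda_n$ is a fixed finite box. So (A), (B) and (C) imply Theorem 2.

### 3.1. Proof of (A): tilting is dominated by translating

The link between a gravitational field and translations of an interface is familiar from the physics of capillary waves; see e.g. [W].

Let $X_x=\sum_{|z|<k}\sigma_{x,z}$, so that $X=X_0$. Let $M=\varepsilon\sum_{x\in\mathbb T}X_x$ be the horizontal average. Regard each column $S_x=(\sigma_{x,z})_{|z|<N}$ as one vector spin, with the vertical couplings, the field and the boundary condition absorbed into $\rho$. Then $X_x=a\cdot S_x$ with $|a|^2=2k$. Translation invariance, Parseval's identity and the infrared bound give
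$$\langle X^2\rangle=\langle M^2\rangle+L^{-2D}\sum_{p\ne0}\Big\langle\Big|\sum_xe^{ip\cdot x}X_x\Big|^2\Big\rangle\le\langle M^2\rangle+\frac{2kG}\beta .$$

To bound $\langle M^2\rangle$, consider the tilted measure $\langle F\rangle_{\rm tilt}=\langle Fe^M\rangle/\langle e^M\rangle$. It is the Ising model with field $h(z)+\varepsilon\mathbf 1_{|z|<k}$, and
$$h(z)+\varepsilon\mathbf 1_{|z|<k}\le h(z+1)\qquad\text{for all }z.$$
The model with field $h(z+1)$ is a translate of the original one, so its profile is $g(z+1)$. By FKG monotonicity and the oddness of $g$,
$$\langle M\rangle_{\rm tilt}\le\sum_{|z|<k}g(z+1)=g(k-\tfrac12)+g(k+\tfrac12)\le2 .$$
Jensen's inequality now gives $1/\langle e^M\rangle=\langle e^{-M}\rangle_{\rm tilt}\ge e^{-2}$. Under $\langle\cdot\rangle$, the variables $M$ and $-M$ have the same law. Therefore
$$1+\tfrac12\langle M^2\rangle\le\langle\cosh M\rangle=\langle e^M\rangle\le e^2 .$$
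Thus $\langle M^2\rangle\le2(e^2-1)<13$. ∎

### 3.2. Folding

Both remaining estimates use van Beijeren's change of variables [vB]. Consider the Ising model on a finite slab $\mathbb T\times\{|z|<N'\}$ with a finite field $f$, which includes the effect of any boundary spins. For $u$ in the upper half $V$ of the slab, put
$$s_u=\tfrac12(\sigma_u+\sigma_{\bar u}),\qquad t_u=\tfrac12(\sigma_u-\sigma_{\bar u}),\qquad H_u=f_u+f_{\bar u},\qquad K_u=f_u-f_{\bar u}.$$
Then $(s_u,t_u)$ ranges over $\Omega=\{(\pm1,0),(0,\pm1)\}$, and the Ising weight equals
$$\prod_{u\in V}w_u(s_u,t_u)\ \exp\Big(2\beta\sum_{uv\subset V}(s_us_v+t_ut_v)+\sum_{u\in V}(H_us_u+K_ut_u)\Big). \tag{2}$$
Here $w_u(s,t)=e^{\beta(s^2-t^2)}$ if $u$ has height $\frac12$, accounting for the edge $u\bar u$, and $w_u=1$ otherwise. Denote the corresponding expectation by $\langle\cdot\rangle_{H,K}$.

Our measure $\langle\cdot\rangle$ has this form with $N'=N$, $H=0$ and $K\ge0$.

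### 3.3. Proof of (B): outside one cluster the model is a zero-field ferromagnet

We apply the Edwards–Sokal construction [ES] to the variables $t$ only. The same device underlies the geometric cluster algorithm [HB] and cluster swapping [S].

Add a ghost vertex $*$ with $(s_*,t_*)=(0,1)$, joined to every $v\in V$. Put $J_{*v}=K_v$, and $J_{uv}=2\beta$ on the edges of $V$. Each edge $uv$ of this graph contributes a factor $e^{J_{uv}t_ut_v}$ to (2). Split it into two nonnegative terms:
$$e^{J_{uv}t_ut_v}=e^{-J_{uv}|t_ut_v|}+2\sinh(J_{uv})\,\mathbf 1_{t_ut_v=1}.$$
Call the edge *closed* if the first term is chosen and *open* if the second is. This defines a joint law $\mathbb P$ of spins and edges whose spin marginal is $\langle\cdot\rangle$.

Let $\mathcal C\subset V$ be the set of sites joined to $*$ by open paths. On $\mathcal C$ we have $(s_u,t_u)=(0,1)$, and in particular $\sigma_u=1$.

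Condition on $\mathcal C=C$, and let $R=V\setminus C$. This event says that the open edges within $C\cup\{*\}$ connect that set, and that every edge from $C\cup\{*\}$ to $R$ is closed. Edges within $R$ are unconstrained, so summing over their states restores their original weights. An edge from $u\in C\cup\{*\}$ to $v\in R$ has $s_us_v=0$ and contributes
$$e^{-J_{uv}|t_v|}=e^{\frac12J_{uv}(\sigma_v\sigma_{\bar v}-1)} .$$
Hence **the conditional law of the spins in $R\cup\bar R$ is the zero-field Ising model on that subgraph, with free boundary condition and additional nonnegative couplings between mirror sites $v,\bar v$.** This has two consequences.

First, by spin-flip symmetry, the spins in $R$ have conditional mean zero. So
$$\mathbb P(u\in\mathcal C)=\langle\sigma_u\rangle=g(z)\qquad\text{for }u=(x,z)\in V. \tag{3}$$

Second, if $C\cap\Lambda_r=\emptyset$, then $\Lambda_r\subset R\cup\bar R$. Since $X^2$ is a sum of products $\sigma_u\sigma_v$ with $u,v\in\Lambda_r$, Griffiths' inequality gives $\mathbb E[X^2\mid\mathcal C=C]\ge\langle X^2\rangle^{\rm f}_{\Lambda_r}$. As $X^2\ge0$, it follows that
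$$\langle X^2\rangle\ge\mathbb P(\mathcal C\cap\Lambda_r=\emptyset)\,\langle X^2\rangle^{\rm f}_{\Lambda_r}.$$
A union bound using (3) proves (B). ∎

### 3.4. Proof of (C): comparison with the Dobrushin box

The following inequality is of the type introduced in [L1, vB]; compare [JL, Lemma 1]. We prove it directly by the duplication method of Ellis and Monroe [EM].

**Lemma.** *If $H'\ge0$ and $K\ge K'\ge0$ pointwise, then $\langle t_o\rangle_{H',K'}\le\langle t_o\rangle_{0,K}$.*

*Proof.* Take independent samples $(s,t)$ from $\langle\cdot\rangle_{0,K}$ and $(s',t')$ from $\langle\cdot\rangle_{H',K'}$. Put
$$\phi_1=t+t',\qquad\phi_2=t-t',\qquad\phi_3=s'+s,\qquad\phi_4=s'-s .$$
We must show that $\phi_2(o)$ has nonnegative mean. The exponents in (2) for the two samples add up to
$$\beta\sum_{uv}\sum_{i=1}^4\phi_i(u)\phi_i(v)+\frac12\sum_u\Big[(K_u+K'_u)\phi_1(u)+(K_u-K'_u)\phi_2(u)+H'_u\big(\phi_3(u)+\phi_4(u)\big)\Big].$$
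All coefficients are nonnegative. After expanding the exponential and factorizing over sites, it suffices to show that
$$\sum_{(s,t),(s',t')\in\Omega}w_u(s,t)\,w_u(s',t')\,\phi_1^{i_1}\phi_2^{i_2}\phi_3^{i_3}\phi_4^{i_4}\ge0\qquad\text{for all integers }i_1,\dots,i_4\ge0 .$$
The weight $w_u(s,t)w_u(s',t')$ is unchanged by negating $(t,t')$, by negating $(s,s')$, and by exchanging the two samples. These maps multiply the monomial by $(-1)^{i_1+i_2}$, $(-1)^{i_3+i_4}$ and $(-1)^{i_2+i_4}$, respectively. So the sum vanishes unless all four exponents have the same parity.

If they are all even, the monomial is a square. If they are all odd, it is a square times
$$\phi_1\phi_2\phi_3\phi_4=(t^2-t'^2)(s'^2-s^2)=(t^2-t'^2)^2,$$
where we used $s^2+t^2=s'^2+t'^2=1$. In both cases every term is nonnegative. ∎

Now fix an integer $0\le j<r$. We fold our slab about height $j$. Condition on all spins at heights below $2j-N$, and let $\xi_x=\sigma_{x,\,2j-N-1/2}$ be the highest of them. Translate the remaining system down by $j$.

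The result is the Ising model on the slab $|z|<N-j$ with field $\varepsilon(z+j)$, plus spins above it and $\xi$ below it. It has the form (2) with
$$H'_{x,z}=2\varepsilon j+\beta(1+\xi_x)\mathbf 1_{\rm top}\ge0,\qquad K'_{x,z}=2\varepsilon z+\beta(1-\xi_x)\mathbf 1_{\rm top}\ge0 .$$
Here $\mathbf 1_{\rm top}$ is the indicator of the top layer, which lies outside $\Lambda_n$ because $N-j>n$.

Apply the Lemma with $K=K'$ on $V\cap\Lambda_n$, and let $K\to+\infty$ on $V\setminus\Lambda_n$. In the limit, $t=1$ on $V\setminus\Lambda_n$, which is exactly the Dobrushin boundary condition. The field inside $\Lambda_n$ is $\varepsilon z$. By reflection and spin flip, the mean of $t_o$ in this limiting measure is $m_n(\varepsilon)$.

Thus $\langle t_o\rangle_{H',K'}\le m_n(\varepsilon)$ for every $\xi$. Averaging over the conditioning and undoing the translation gives
$$g(j+\tfrac12)-g(j-\tfrac12)\le2m_n(\varepsilon)\qquad(0\le j<r).$$
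For $j=0$ this reads $g(\frac12)\le m_n(\varepsilon)$. Adding the later increments gives $g(j+\frac12)\le(2j+1)\,m_n(\varepsilon)$, which is (C). This completes the proofs of Theorems 2 and 1. ∎

## Appendix: long-range order in the free state

We recall Lebowitz's argument [L2], to make clear that this input does not depend on [B].

The zero-field pressure is convex in the inverse temperature, so it is differentiable at some $\beta'\in(\beta_c,\beta)$. Let $F$ and $P$ be the two-point functions of the infinite-volume free and plus states at $\beta'$. For neighbours $v,w$, both $F(v,w)$ and $P(v,w)$ equal $1/d$ times the derivative of the pressure.

Lebowitz's inequality, a consequence of Griffiths' inequalities for a duplicated system, states that
$$|P(u,w)F(u,v)-P(u,v)F(u,w)|\le P(v,w)-F(v,w).$$
The right side vanishes for neighbours $v,w$. So $F(u,\cdot)/P(u,\cdot)$ is constant, and it equals $1$ at $u$. By Griffiths' inequalities,
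$$\langle\sigma_u\sigma_v\rangle^{\rm f}_\beta\ge F(u,v)=P(u,v)\ge\big(\langle\sigma_o\rangle^+_{\beta'}\big)^2=:q>0 .$$
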